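\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Sib}{\mathrm{Sib}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Voter Model QSDs on Bipartite Graphs of Arbitrary Proportions]{Quasi-Stationary Distributions for the Voter Model on Complete Bipartite Graphs of Arbitrary Proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the quasi-stationary distribution (QSD) of the voter model on the complete bipartite graph $K_{n,m}$ for all $m\le n$. We show that it is close to an explicit mixture of two laws. The first is a consensus with a Sibuya number of dissenters. Under the second, the density of opinions is uniform and the two partitions differ by a Gaussian fluctuation. The total variation error has exact order $n^{-\gamma}m^{-1/2}$, uniformly in $m$, where $\gamma\asymp 1/m$ is the Sibuya parameter. This gives the sharp rate in the known limit theorem for fixed $m$, shows that the Sibuya approximation holds if and only if $m=o(\log n)$, and identifies a phase transition at $m\asymp\log n$. The proof rests on an entropy production inequality.
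\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the \emph{voter model}, each vertex of a graph holds the opinion $0$ or $1$, and at each step a uniformly chosen vertex copies the opinion of a uniformly chosen neighbor, see \cite{Liggett}. On a finite connected graph the chain is eventually absorbed in \emph{consensus}. Its \emph{quasi-stationary distribution} (QSD) describes the opinions at a late time, given that this has not yet happened. On the complete graph, the number of vertices with opinion $1$ is uniform under the QSD, see \cite{DV}.

This paper concerns the \emph{complete bipartite graph} $K_{n,m}$, with partitions $L$ and $S$ of sizes $n\ge m$. Sood and Redner \cite{SR} observed that the densities of opinions in the two partitions relax to a common value, which then diffuses; see also \cite{SAR}, and see \cite{CCC} for rigorous diffusion limits on large classes of graphs. The QSD was studied by Ben-Ari, Panzo, Speegle and VandenBerg \cite[Theorem 1.1]{BPSV}. They proved that for \emph{fixed} $m$ it converges weakly as $n\to\infty$ to a consensus, except for a number of dissenters in $L$ which follows a Sibuya distribution. Capannoli \cite{Cap} extended their analysis to multipartite graphs, and Allard et al.\ \cite{Invasion} found the limit for the related invasion model, again with $m$ fixed. We are not aware of an earlier rate of convergence, or of a limit theorem for the QSD on $K_{n,m}$ in which $m$ grows with $n$.

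The behavior for fixed $m$ is very different from the behavior on the complete graph. It is therefore natural to ask how large $m$ may be before the Sibuya description fails, and what replaces it. We answer both questions with a single approximation that covers the whole range
\begin{equation}\label{eq:range}
2\le m\le n,\qquad\text{or}\qquad m=1\text{ and }n\ge3 .
\end{equation}
Let $\pi_{n,m}$ denote the QSD, and let $K$ and $H$ be the numbers of vertices with opinion $1$ in $L$ and $S$, respectively.

Recall from \cite{Sibuya} that the \emph{Sibuya distribution} $\Sib(\gamma)$ has mass function
\[
f_\gamma(k)=\frac{\gamma}{k}\prod_{j=1}^{k-1}\Big(1-\frac\gamma j\Big),\qquad k\ge1 .
\]
Throughout the paper,
\[
\eps=\frac1n+\frac1m,\qquad \gamma=\gamma_{n,m}=2\Big(1-\sqrt{1-\eps/2}\Big),
\]
and $\gamma_m=\lim_{n\to\infty}\gamma_{n,m}$. For $0<k<n$, let $g_k$ be the probability distribution on $\{0,\dots,m\}$ given by
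\[
g_k(h)\propto\exp\Big(-\frac{(h-mk/n)^2}{2s_k^2}\Big),\qquad s_k^2=\frac{m^2\eps}{2}\,\frac kn\Big(1-\frac kn\Big).
\]
Let $C\sim\mathrm{Bern}(1/2)$ and $D\sim\Sib(\gamma)$ be independent, and define a law $\nu_{n,m}$ on configurations as follows.
\begin{enumerate}
\item If $D<n$, then all of $S$ and all but $D$ vertices of $L$ have opinion $C$.
\item If $D\ge n$, then $K$ is uniform on $\{1,\dots,n-1\}$, and given $K=k$, the law of $H$ is $g_k$.
\end{enumerate}
In both cases the opinions are placed uniformly within each partition. Thus the Sibuya mass that does not fit into $L$ is spread uniformly along the diagonal $H/m\approx K/n$.

\begin{thm}\label{th:main}
There are absolute constants $c_1,c_2,n_0>0$ such that, for all $n,m$ satisfying \eqref{eq:range},
\[
\TV(\pi_{n,m},\nu_{n,m})\le c_2\,\frac{n^{-\gamma}}{\sqrt m}.
\]
If in addition $n\ge n_0$, then
\[
\TV(\pi_{n,m},\nu_{n,m})\ge c_1\,\frac{n^{-\gamma}}{\sqrt m}.
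\]
\end{thm}

Since $\gamma\ge 1/(2m)$, the error is $O((\log n)^{-1/2})$ uniformly in $m$. The case of fixed $m$ contains the theorem of \cite{BPSV}. Let $D_{n,m}$ be the number of vertices holding the minority opinion under $\pi_{n,m}$.

\begin{cor}\label{cor:sibuya}
The total variation distance between the law of $D_{n,m}$ and $\Sib(\gamma_{n,m})$ lies between two absolute constant multiples of $n^{-\gamma_{n,m}}$. In particular, it tends to zero if and only if $m=o(\log n)$. For fixed $m$, the distance to $\Sib(\gamma_m)$ has exact order $n^{-\gamma_m}$.
\end{cor}

\begin{cor}\label{cor:phase}
Suppose that $m\to\infty$ and $(\log n)/(2m)\to c\in[0,\infty]$. Let $T\sim\mathrm{Exp}(1)$, $U\sim\mathrm{Unif}[0,1]$, $Z\sim N(0,1)$ and $C\sim\mathrm{Bern}(1/2)$ be independent. Then, under $\pi_{n,m}$,
\[
\Big(\frac{\log D_{n,m}}{2m},\ \frac Kn,\ \sqrt{\frac2\eps}\Big(\frac Hm-\frac Kn\Big)\Big)\ \Longrightarrow\
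\begin{cases}(T,\,C,\,0)&\text{if }T<c,\\ \big(c,\,U,\,\sqrt{U(1-U)}\,Z\big)&\text{if }T\ge c.\end{cases}
\]
\end{cor}

So the opinions are macroscopically divided with limiting probability $e^{-c}$. In particular, $K/n$ is asymptotically uniform as soon as $m\gg\log n$.

The proofs of these results are completed at the end of Section \ref{sec:proofs}. Section \ref{sec:QSD} sets up the eigenvalue equation. In Section \ref{sec:boundary} we make the recursion of \cite{BPSV} quantitative, which settles the upper bound for bounded $m$. Section \ref{sec:moments} contains moment estimates. In Section \ref{sec:entropy} we bound the Fisher information of the QSD through its entropy production, and find that the Cram\'er--Rao inequality is nearly an equality. This step is in the spirit of Yau's relative entropy method \cite{Yau} and of the information-theoretic characterization of the Gaussian law \cite{Stam}. In Section \ref{sec:bulk} we deduce that $H$ is conditionally Gaussian and that $K$ is uniform away from consensus.

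\section{Quasi-Stationary Distributions}\label{sec:QSD}

We use the following facts from \cite[Section 5]{BPSV}. The pair $(K,H)$ evolves as a Markov chain on the grid $\{0,\dots,n\}\times\{0,\dots,m\}$. For a state $(k,h)$, write
\[
x=\frac kn,\qquad y=\frac hm,\qquad \alpha=(1-x)y,\qquad \beta=x(1-y).
\]
After multiplication by $n+m$, the transition probabilities become the rates
\[
q:\qquad k\to k+1:\ n\alpha,\qquad k\to k-1:\ n\beta,\qquad h\to h+1:\ m\beta,\qquad h\to h-1:\ m\alpha .
\]
Let $Q$ be the corresponding generator. The corners $(0,0)$ and $(n,m)$ are absorbing, the other two corners cannot be entered, and the set $\Omega$ of remaining states is irreducible. The law $\mu$ of $(K,H)$ under $\pi_{n,m}$ is positive on $\Omega$, vanishes elsewhere, and satisfies $\mu(k,h)=\mu(n-k,m-h)$. By \cite[Proposition 5.1]{BPSV}, $\mu Q=-\gamma\mu$ on $\Omega$.

Functions of the state will be viewed as random variables under $\mu$, with expectation $E$. The total flux into the absorbing states is $\gamma$, and it is split equally by symmetry. Hence, for every function $F$ on the grid,
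\begin{equation}\label{eq:basic}
E[QF]=-\gamma\Big(E[F]-\frac{F(0,0)+F(n,m)}2\Big).
\end{equation}
Both $\pi_{n,m}$ and $\nu_{n,m}$ are invariant under permutations within each partition. So it suffices to compare $\mu$ with the law $\nu$ of $(K,H)$ under $\nu_{n,m}$.

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, which may depend on the order $j$ of a moment when one is present. From $\gamma(4-\gamma)=2\eps$ and \eqref{eq:range} we get
\[
\gamma\le\frac67,\qquad \gamma\asymp\eps\asymp\frac1m,\qquad \frac{2\gamma}{\eps}=1+O\Big(\frac1m\Big),\qquad m^\gamma\asymp1 .
\]
Taking logarithms of the products gives $f_\gamma(k)\asymp\gamma k^{-1-\gamma}$ and $P(D\ge k)=\prod_{j<k}(1-\gamma/j)=k^{-\gamma}e^{O(\gamma)}$. We set
\[
\theta=P(D\ge n)\asymp n^{-\gamma}.
\]

It is convenient to use the coordinates $M=(x+y)/2$ and $z=y-x$, and to write $u=M(1-M)$ and $\rho=\alpha+\beta$. On the unit square,
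\begin{equation}\label{eq:algebra}
\begin{gathered}
\alpha=u+\tfrac z2+\tfrac{z^2}4,\qquad \beta=u-\tfrac z2+\tfrac{z^2}4,\\
|z|\le\rho,\qquad 2u\le\rho\le4u,\qquad u\ge\tfrac12x(1-x).
\end{gathered}
\end{equation}
We have $QM=0$; this is the conservation law of \cite{SR}. Also $Qu=-\eps\rho/4$ and $Q\rho=8u-4\rho$. It follows that
\begin{equation}\label{eq:phi}
\varphi=u-\gamma\rho/8\qquad\text{satisfies}\qquad Q\varphi=-\gamma\varphi,\qquad u/2\le\varphi\le u .
\end{equation}
For a smooth function $F$, Taylor's formula gives
\begin{align}
QF&=-2z\,\partial_zF+O\big(\rho m^{-1}|D^2F|\big),\label{eq:taylor1}\\
QF&=-2z\,\partial_zF+\frac\rho2\Big(\frac{F_{xx}}n+\frac{F_{yy}}m\Big)+O\big(\rho m^{-2}|D^3F|\big).\label{eq:taylor2}
\end{align}
Here $\partial_z$ is taken at fixed $M$, and the derivatives in the error terms are maximized over the segments joining the state to its neighbors.

\section{The QSD Near Consensus}\label{sec:boundary}

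Write $a_k=\mu(k,0)$ and $B_k=P(K\le k,\ H\ge1)$.

\begin{lem}\label{lem:boundary}
Let $1\le\ell\le n/2$ with $m\ell\le8n$. For $1\le k\le\ell$,
\begin{equation}\label{eq:B}
a_k\lesssim f_\gamma(k),\qquad B_{k-1}\lesssim\frac mn\big(\gamma k^{1-\gamma}+kB_k\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:boundary}
\sum_{k=1}^\ell\Big|a_k-\frac12f_\gamma(k)\Big|\lesssim\frac{m\ell}n\big(\gamma\ell^{-\gamma}+B_\ell\big).
\end{equation}
\end{lem}

\begin{proof}
As in \cite{BPSV}, we apply \eqref{eq:basic} to the indicators of $(0,0)$ and $(k,0)$. This gives $a_1+\mu(0,1)=\gamma/2$ and
\[
(k+1)a_{k+1}=\Big(k-\gamma+\frac{mk}n\Big)a_k-\Big(1-\frac kn\Big)\mu(k,1).
\]
Recall that $(k+1)f_\gamma(k+1)=(k-\gamma)f_\gamma(k)$, and note that $k/(k-\gamma)\le7$. The ratios $r_k=2a_k/f_\gamma(k)$ therefore satisfy $r_1=1-2\mu(0,1)/f_\gamma(1)$ and
\[
r_k-\frac{2\mu(k,1)}{(k+1)f_\gamma(k+1)}\le r_{k+1}\le\Big(1+\frac{7m}n\Big)r_k .
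\]
Since $kf_\gamma(k)$ is decreasing, we obtain
\begin{equation}\label{eq:sandwich}
-\frac{B_{k-1}}k\le a_k-\frac12f_\gamma(k)\le\frac12\big(e^{7mk/n}-1\big)f_\gamma(k).
\end{equation}
This proves the first bound in \eqref{eq:B}.

For $j<n/2$, symmetry gives $P(K>j)\ge1/2$, so $E[Q\one_{\{K>j\}}]\le0$ by \eqref{eq:basic}. Comparing the rates between the columns $K=j$ and $K=j+1$, we get
\[
\frac{n-j}m\,P(K=j,\ H\ge1)\le(j+1)P(K=j+1).
\]
Summing over $j<k$ yields $B_{k-1}\le(2m/n)E[K;K\le k]$, which implies the second bound in \eqref{eq:B}. Finally, \eqref{eq:boundary} follows by summing \eqref{eq:sandwich} over $k\le\ell$ and using \eqref{eq:B}.
\end{proof}

\begin{prop}\label{pr:apriori}
We have $\TV(\mu,\nu)\lesssim\theta$ and $P(u\ge1/m)\lesssim\theta$. There is also an absolute constant $c_0>0$ such that $B_k\lesssim\theta$ for $k\le c_0n/m$.
\end{prop}

\begin{proof}
Let $c_0\le1/4$ and $\ell=\lfloor c_0n/m\rfloor$. If $\ell=0$, then $\theta\asymp1$ and there is nothing to prove. Otherwise, let $A$ consist of the states $(k,0)$ and $(n-k,m)$ with $1\le k\le\ell$. Then $B_\ell\le\mu(A^c)$, so \eqref{eq:boundary} gives
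\[
\mu(A^c)\le P(D>\ell)+O\big(c_0\ell^{-\gamma}+c_0\,\mu(A^c)\big).
\]
If $c_0$ is a small enough absolute constant, then $\mu(A^c)\lesssim\ell^{-\gamma}\lesssim\theta$. The left-hand side of \eqref{eq:boundary} is then $O(\theta)$ as well. Since $u<1/m$ on $A$, all three claims follow.
\end{proof}

This proves the upper bound in Theorem \ref{th:main} for bounded $m$. \emph{In Sections \ref{sec:moments}--\ref{sec:bulk} we assume that $m\ge m_0$, where $m_0\ge16$ is a large absolute constant.}

\section{Moment Estimates}\label{sec:moments}

Wherever $u>0$, define
\[
w=\sqrt u,\qquad \zeta=|z|\sqrt{m/u},\qquad R_j=(1+\zeta)^j\frac{w}{1+mu}.
\]
We set $w=0$ at the absorbing states, and primes denote derivatives in $M$. Note that $\zeta\le4\sqrt{mu}$ by \eqref{eq:algebra}, and that $R_j\asymp(1+\zeta)^j/(mw)$ when $mu\gtrsim1$. Most of our error terms will be bounded by some $R_j$. Fix a smooth function $\chi$ with values in $[0,1]$ which equals $0$ on $[0,2]$ and $1$ on $[3,\infty)$.

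\begin{lem}\label{lem:moments}
On $\Omega$ we have $-Qw\asymp R_0$. Moreover, $E[w]\lesssim\theta$ and $E[R_j]\lesssim\theta/m$ for every $j\ge0$.
\end{lem}

\begin{proof}
Consider a jump of $M$ by $d$, and let $w_1=w(M+d)$. Using $w_1^2=u+du'-d^2$ and $(u')^2=1-4u$, one checks that
\[
w+dw'-w_1=\frac{(w-w_1)^2+d^2}{2w}=\frac{d^2}{2w\big((w+w_1)^2+d^2\big)}.
\]
Now $(w+w_1)^2+d^2\asymp2u+du'$. Since $du'\ge-u$, this is comparable to $u+|du'|$, and hence to $u+|d|$. For $N\in\{n,m\}$, jumps with $|d|=1/(2N)$ occur at total rate $N\rho$. As $QM=0$, it follows that
\[
-Qw\asymp\sum_{N\in\{n,m\}}\frac{\rho}{w(1+Nu)}\asymp R_0 .
\]
By \eqref{eq:basic}, $E[R_0]\asymp E[w]/m$. Also $E[w]\le P(u\ge1/m)+2E[R_0]$. For $m\ge m_0$, Proposition \ref{pr:apriori} therefore gives $E[w]\lesssim\theta$ and $E[R_0]\lesssim\theta/m$.

For $j\ge1$, let $F=m^{j-1}z^{2j}u^{-j-1/2}\chi(mu)$, so that $R_{2j}\lesssim F+R_0$. At states with $mu<1$, both $F$ and $QF$ vanish. At the other states, $|D^2F|\lesssim(1+\zeta)^{2j-2}u^{-3/2}$ on the relevant segments. Thus \eqref{eq:taylor1} gives $QF=-4jF+O(R_{2j-2})$, and \eqref{eq:basic} gives $(4j-\gamma)E[F]\lesssim E[R_{2j-2}]$. The claim follows by induction.
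\end{proof}

\begin{lem}\label{lem:second}
We have
\[
E[zw']=O\Big(\frac\theta m\Big),\qquad \frac1\eps E\Big[\frac{z^2}w\Big]=\frac12E[w]+O\Big(\frac\theta m\Big).
\]
\end{lem}

\begin{proof}
Suppose that $V=V(M)$ vanishes for $mu\le2$ and that $|V^{(i)}|\lesssim u^{-1/2-i}$ for $i\le2$. Then $Q(zV)=-2zV+O(R_0)$ by \eqref{eq:taylor1}, and hence
\begin{equation}\label{eq:odd}
E[zV]=O(\theta/m).
\end{equation}
The first claim follows by taking $V=\chi(mu)w'$, since $|zw'|\lesssim R_0$ when $mu\le3$.

Next let $Y=\chi(mu)/w$. By \eqref{eq:taylor2},
\[
Q(z^2Y)=-4z^2Y+\rho\Big(\eps Y+\Big(\frac1m-\frac1n\Big)zY'+\frac\eps8z^2Y''\Big)+O(\eps R_0).
\]
Since $\rho=2u+z^2/2$ and $|z|\le4u$, we have
\[
\rho Y=2w+O(R_2),\qquad \rho zY'=2zuY'+O(R_2),\qquad \rho z^2Y''=O(R_2),\qquad z^2Y=O(R_2).
\]
Applying \eqref{eq:basic}, and \eqref{eq:odd} with $V=uY'$, we obtain $4E[z^2Y]=2\eps E[w]+O(\eps\theta/m)$. It remains to note that $z^2/w-z^2Y=O(\eps R_0)$.
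\end{proof}

\section{Entropy Production}\label{sec:entropy}

Let $\psi=\sqrt\mu$. An \emph{edge} $e=(s,s')$ joins two neighboring states of the grid, where $s'$ is the larger one. We put $(N_e,\iota_e)=(n,-1)$ if $e$ is in the $k$ direction, and $(N_e,\iota_e)=(m,1)$ if it is in the $h$ direction. We write $u_e,z_e,\dots$ for values at the midpoint of $e$, and
\[
\nabla_e\psi=\psi(s')-\psi(s),\qquad \bar\psi_e=\tfrac12\big(\psi(s)+\psi(s')\big),\qquad
\delta_e=\nabla_e\psi+\frac{\iota_ez_e}{N_e\eps u_e}\,\bar\psi_e .
\]
The quantity $\delta_e$ measures how far $\mu$ is from a Gaussian profile in $z$ with variance $\eps u/2$. The goal of this section is to show that it is small.

Let $\Phi(a,b)=a\log(a/b)-a+b$, with $\Phi(0,b)=b$.

\begin{lem}\label{lem:Phi}
For $a,b>0$, we have $\Phi(a,b)\ge(\sqrt a-\sqrt b)^2$ and $\Phi(a,b)\Phi(b,a)\ge4(\sqrt a-\sqrt b)^4$.
\end{lem}

\begin{proof}
The first bound follows from $\log(a/b)\ge2(1-\sqrt{b/a})$. For the second, divide by $ab$ and put $t=\log(a/b)$. The two sides become
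\begin{align*}
2t\sinh t-2\cosh t+2-t^2&=\sum_{j\ge2}(4j-2)\frac{t^{2j}}{(2j)!},\\
8\cosh t-32\cosh(t/2)+24&=\sum_{j\ge2}\big(8-32\cdot4^{-j}\big)\frac{t^{2j}}{(2j)!},
\end{align*}
and the first series dominates the second term by term.
\end{proof}

For a function $W\ge0$ that vanishes at the absorbing states, define
\[
J_e(W)=q(s,s')W(s')\,\Phi\big(\mu(s),\mu(s')\big)+q(s',s)W(s)\,\Phi\big(\mu(s'),\mu(s)\big).
\]
A term with zero prefactor is read as zero. Since $q(s,s')W(s')=0$ whenever $s'\notin\Omega$, all terms are finite.

\begin{lem}\label{lem:production}
We have
\[
\sum_eJ_e(W)\le(2+\gamma)E[W]+E\big[(QW+\gamma W)\log\mu\big].
\]
In particular, $\sum_eJ_e(\varphi)\lesssim\theta$.
\end{lem}

\begin{proof}
Apply \eqref{eq:basic} to the function which equals $W\log\mu$ on $\Omega$ and $0$ elsewhere. This gives
\[
\sum_{s\ne s'}q(s,s')W(s')\mu(s)\log\frac{\mu(s)}{\mu(s')}=E\big[(QW+\gamma W)\log\mu\big].
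\]
For $s'\in\Omega$, the eigenvalue equation gives
\[
\sum_{s\ne s'}q(s,s')\big(\mu(s')-\mu(s)\big)=\mu(s')\Big(\gamma+\sum_{s\ne s'}q(s,s')-\sum_{s\ne s'}q(s',s)\Big).
\]
In the $k$ direction, the incoming rates add up to at most $(n-k+1)y+(k+1)(1-y)=n\rho+1$, while the outgoing rates add up to $n\rho$. The $h$ direction is the same with $m$ in place of $n$. So the last display is at most $(2+\gamma)\mu(s')$. Multiplying it by $W(s')$, summing, and adding the first display proves the inequality. The final claim follows from \eqref{eq:phi} and Lemma \ref{lem:moments}.
\end{proof}

The weight $\varphi$ makes the logarithmic term vanish, but using it alone would cost a factor $\sqrt{\log m}$ in Theorem \ref{th:main}. We therefore use the weight $w$. By Lemma \ref{lem:moments}, there is an absolute constant $u_0>0$ such that $Qw+\gamma w\le0$ when $u<u_0$. Set
\[
b=\frac{\theta}{n\sqrt m},\qquad \Ent=E\big[\log_+(\mu/b);\ u\ge u_0\big].
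\]

\begin{prop}\label{pr:defect}
We have
\[
\sum_{e:\,mu_e\ge1}N_eu_e^{3/2}\delta_e^2\lesssim\frac{\theta+\Ent}m .
\]
\end{prop}

\begin{proof}
\emph{Step 1. The total production.} Since $E[Qw+\gamma w]=0$, we may replace $\log\mu$ by $\log(\mu/b)$ in Lemma \ref{lem:production}. The positive part of $Qw+\gamma w$ is $O(1/m)$ and is supported in $\{u\ge u_0\}$. Its negative part is $O(R_0)$. Furthermore,
\[
\mu\log_+\frac b\mu\le\mu\log(1+mz^2)+\frac b{1+mz^2}\le\mu\zeta^2+\frac b{1+mz^2}.
\]
By \eqref{eq:algebra}, $R_0\lesssim m^{-1}(x(1-x)+1/m)^{-1/2}$. Also $\sum_h(1+mz^2)^{-1}\lesssim\sqrt m$ for each $k$. Hence $E[R_0\log_+(b/\mu)]\lesssim E[R_2]+bn/\sqrt m\lesssim\theta/m$, and
\begin{equation}\label{eq:total}
\sum_eJ_e(w)\le2E[w]+O\Big(\frac{\theta+\Ent}m\Big).
\end{equation}

\emph{Step 2. Lower bounds on each edge.} Let
\[
t=\frac1{mu}+\frac{z^2}{u^2}=\frac{1+\zeta^2}{mu},\qquad v=w\,(1-t)_+^4,
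\]
with $v=0$ where $u\le0$. The function $v$ is of class $C^3$ on the plane. It is supported in $\{mu\ge1,\ |z|\le u\}$, which lies inside the open unit square.

The two rates along an edge $e$ are at least $N_e\alpha_e$ and $N_e\beta_e$. By \eqref{eq:algebra}, $\alpha_e\beta_e\ge u_e^2-z_e^2/4$. At both endpoints, $w^2\ge u_e-1/(4m)$. Lemma \ref{lem:Phi} and the inequality of arithmetic and geometric means now give
\begin{equation}\label{eq:edge1}
J_e(w)\ge4N_eu_ew_e(1-t_e)_+(\nabla_e\psi)^2 .
\end{equation}
The first part of Lemma \ref{lem:Phi} gives
\begin{equation}\label{eq:edge2}
J_e(w)\gtrsim N_eu_ew_e(\nabla_e\psi)^2\qquad\text{if }mu_e\ge1 .
\end{equation}

\emph{Step 3. Completing the square.} Since $2\bar\psi_e\nabla_e\psi=\nabla_e\mu$,
\begin{equation}\label{eq:square}
\sum_e4N_eu_ev_e\big(\delta_e^2-(\nabla_e\psi)^2\big)=\frac4\eps\sum_e\iota_ez_ev_e\nabla_e\mu+\frac4{\eps^2}\sum_e\frac{z_e^2v_e}{N_eu_e}\bar\psi_e^2 .
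\end{equation}
On the support of $v$ we have $|Dt|\lesssim t/u+|z|/u^2$ and $|D^2t|\lesssim u^{-2}$. Consequently, the second derivatives of $zv$ and of $z^2v/u$ are $O(u^{-1/2})$. Since $w\min(t,1)\lesssim R_2$, we also have
\[
\partial_y(zv)=w+\tfrac12zw'+O(R_2),\qquad \partial_x(zv)=-w+\tfrac12zw'+O(R_2).
\]
We sum by parts in the first term on the right of \eqref{eq:square}. There are no boundary terms, because of the support of $v$. By Lemma \ref{lem:second}, this term equals
\[
\frac4\eps E\Big[\frac{\partial_x(zv)}n-\frac{\partial_y(zv)}m\Big]+O\big(E[R_0]\big)=-4E[w]+O\Big(\frac\theta m\Big).
\]
In the second term we use $\bar\psi_e^2\le(\mu(s)+\mu(s'))/2$. The average of $z^2v/u$ over two opposite midpoints adjacent to a state differs from its value at that state by $O(R_0/m)$. By Lemma \ref{lem:second} again, the second term is at most
\[
\frac4\eps E\Big[\frac{z^2}w\Big]+O\big(E[R_0]\big)=2E[w]+O\Big(\frac\theta m\Big).
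\]
When we add \eqref{eq:total} and \eqref{eq:square}, the multiples of $E[w]$ cancel. Thus
\begin{equation}\label{eq:slack}
\sum_e4N_eu_ev_e\delta_e^2+\sum_e\Big(J_e(w)-4N_eu_ev_e(\nabla_e\psi)^2\Big)\lesssim\frac{\theta+\Ent}m ,
\end{equation}
and every summand is nonnegative by \eqref{eq:edge1}.

\emph{Step 4. Removing the cutoff.} If $t_e\le1/2$, then $v_e\ge w_e/16$, so these edges are controlled by the first sum in \eqref{eq:slack}. Suppose that $t_e>1/2$ and $mu_e\ge1$. By \eqref{eq:edge1}, the corresponding summand of the second sum is at least $\frac78J_e(w)$. By \eqref{eq:edge2},
\[
N_eu_e^{3/2}\delta_e^2\lesssim J_e(w)+w_e\zeta_e^2\bar\psi_e^2\lesssim J_e(w)+t_ew_e\zeta_e^2\bar\psi_e^2\lesssim J_e(w)+(\mu R_4)(s)+(\mu R_4)(s').
\]
Lemma \ref{lem:moments} completes the proof.
\end{proof}

We next record an exact identity for a single column of the grid, which is a discrete analogue of Tanaka's formula. Let
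\[
u_k=\frac kn\Big(1-\frac kn\Big),\qquad G_k=E\Big[\frac{K\wedge k}n\Big(1-\frac{K\vee k}n\Big)\Big].
\]
The variable inside the expectation is at most $\min(u_k,u_K)$, and $u_K\le2u$. Hence
\begin{equation}\label{eq:Gbound}
G_k\lesssim\sqrt{u_k}\,E[w]\lesssim\sqrt{u_k}\,\theta .
\end{equation}

\begin{lem}\label{lem:column}
Let $0\le k<n$. With $y,z,\alpha,\beta,\mu$ evaluated at $(k,h)$, and $\mu^+=\mu(k+1,h)$,
\begin{equation}\label{eq:column}
\sum_h\Big(nz^2\mu+\alpha\mu-nz\beta(\mu^+-\mu)-z(1-y)\mu^+\Big)=2\gamma G_k+\gamma E[z;K\le k].
\end{equation}
\end{lem}

\begin{proof}
Let $F=(M-k/n)\one_{\{K>k\}}$. Since $QM=0$, the function $QF$ vanishes outside the columns $k$ and $k+1$, and
\[
2QF(k,h)=\alpha(nz+1),\qquad 2QF(k+1,h)=-z(n\beta+1-y).
\]
As $\alpha=\beta+z$, the left-hand side of \eqref{eq:column} is $2E[QF]$. Using $E[K]=n/2$ and $E[z]=0$, we find that $\frac12(1-k/n)-E[F]=G_k+\frac12E[z;K\le k]$. Now apply \eqref{eq:basic}.
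\end{proof}

\begin{lem}\label{lem:ent}
For every $A\ge1$,
\[
\Ent\lesssim(1+\log A)\,\theta+(\log m)\,P(u\ge u_0,\ \mu>Ab).
\]
\end{lem}

\begin{proof}
We first prove a crude pointwise bound. In \eqref{eq:column}, the right-hand side is $O(\theta)$, and $\sum_h|z|\mu^+\le E|z|+1/n\lesssim\theta$. Let $e$ be the edge from $(k,h)$ to $(k+1,h)$. Then $|\mu^+-\mu|\le2\psi|\nabla_e\psi|+(\nabla_e\psi)^2$, so
\[
n|z|\beta\,|\mu^+-\mu|\le\tfrac12nz^2\mu+O\big(n\beta u(\nabla_e\psi)^2\big)\le\tfrac12nz^2\mu+O\big(J_e(\varphi)\big).
\]
By Lemma \ref{lem:production}, $n\sum_hz^2\mu(k,h)\lesssim\theta$ for $k<n$, and the same holds for $k=n$ by symmetry. Therefore $\mu\lesssim m^{5/2}b$ at every state with $|z|\ge1/(2m)$.

Now let $s=(k,h)$ satisfy $u\ge u_0$ and $|z|<1/(2m)$. Then $s'=(k,h+1)$ is in the grid, $\mu(s')\lesssim m^{5/2}b$, and $q(s,s')\varphi(s')\gtrsim1$. Hence
\[
\mu(s)\log_+\frac{\mu(s)}{\mu(s')}\le\Phi\big(\mu(s),\mu(s')\big)+\mu(s)\lesssim J_{(s,s')}(\varphi)+\mu(s),
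\]
and the sum of the right-hand side over all such $s$ is $O(\theta)$. Apart from these terms, each state with $u\ge u_0$ contributes $O(\mu\log m)$ to $\Ent$. A state with $\mu\le Ab$ contributes at most $\mu\log A$. Since $P(u\ge u_0)\lesssim\theta$, the lemma follows.
\end{proof}

\section{The QSD Away from Consensus}\label{sec:bulk}

Let $\ell=\lfloor8n/m\rfloor$, $I=\{k:\ell<k<n-\ell\}$ and $p_k=P(K=k)$. For $k\in I$ we have $mu_k\ge4$ and $mu_k/2\le s_k^2\le mu_k$. In particular, the center $mk/n$ of $g_k$ is at distance at least $s_k^2$ from both $0$ and $m$. Poisson summation then shows that
\begin{equation}\label{eq:gauss}
\max_hg_k(h)\lesssim\frac1{s_k},\qquad \sum_hg_k(h)\Big(\frac{h-mk/n}{s_k}\Big)^j=E[Z^j]+O(s_k^{-2}),
\end{equation}
where $Z$ is a standard normal variable.

For $k\in I$, write $\xi=|h/m-k/n|\sqrt{m/u_k}$. Let $E_k$ consist of the edges within column $k$ together with the edges from column $k$ to column $k+1$. All of these satisfy $u_e\ge u_k/4\ge1/m$. Define
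\begin{gather*}
P_k=\sum_h(1+\xi)^4\big(\mu(k,h)+\mu(k+1,h)\big),\\
d_k=\frac{P_k}{mu_k}+\sum_{e\in E_k}N_eu_k\delta_e^2,\qquad \cE=\sum_{k\in I}\sqrt{u_k}\,d_k .
\end{gather*}
On column $k$ we have $u_k/2\le u\le u_k+|z|/2\le u_k+u/2+\zeta^2/(8m)$, so that
\begin{equation}\label{eq:compare}
u\lesssim(1+\zeta^2)u_k .
\end{equation}
It follows that $(1+\xi)^4u_k^{-1/2}\lesssim mR_9$ on column $k$, and likewise on column $k+1$. Lemma \ref{lem:moments}, Proposition \ref{pr:defect} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sums}
\sum_{k\in I}\frac{P_k}{\sqrt{u_k}}\lesssim\theta,\qquad \cE\lesssim\frac{\theta+\Ent}m,\qquad \sum_{k\in I}\sqrt{P_kd_k}\lesssim\sqrt{\theta\cE}.
\end{equation}

In the next two proofs we replace the coefficient in $\delta_e$ by one adapted to column $k$. If $e\in E_k$ starts at $(k,h)$ and $z=h/m-k/n$, then $|z_e-z|\le1/m$ and $|u_e-u_k|\le|z|+1/m$. Hence replacing $u_e$ by $u_k$, or $z_e$ by $z$, changes $\delta_e$ by
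\begin{equation}\label{eq:freeze}
O\Big(\frac{(1+\xi)^2}{N_eu_k}\,\bar\psi_e\Big).
\end{equation}
After any change of this size, we still have $\sum_{e\in E_k}N_eu_k\delta_e^2\lesssim d_k$.

\begin{lem}\label{lem:conditional}
For $k\in I$,
\[
\sum_h\Big(\sqrt{\mu(k,h)}-\sqrt{p_kg_k(h)}\Big)^2\lesssim d_k .
\]
\end{lem}

\begin{proof}
Write $g=g_k$ and $\psi(k,h)=F(h)\sqrt{g(h)}$. For the edge $e$ from $(k,h)$ to $(k,h+1)$, let $\tau=z_e/(m\eps u_k)$, so that $\sqrt{g(h+1)/g(h)}=e^{-\tau}$. Put $\tilde\delta_e=\nabla_e\psi+2\tanh(\tau/2)\bar\psi_e$. Since $|2\tanh(\tau/2)-\tau|\lesssim\tau^2$, the difference $\tilde\delta_e-\delta_e$ is of the size \eqref{eq:freeze}. Thus $s_k^2\sum_e\tilde\delta_e^2\lesssim d_k$. We also have
\[
\big(1+\tanh(\tau/2)\big)\sqrt{g(h+1)}=\big(1-\tanh(\tau/2)\big)\sqrt{g(h)},
\]
and $\tilde\delta_e$ is this common value multiplied by $F(h+1)-F(h)$. Therefore
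\[
\tilde\delta_e^2\ge\min\big(g(h),g(h+1)\big)\big(F(h+1)-F(h)\big)^2 .
\]

Let $h_*$ be an integer nearest to $mk/n$, and let $F_0=F-F(h_*)$. For $j>h_*$ we have $g(j)\le g(j-1)$ and $\sum_{h\ge j}g(h)\lesssim s_kg(j)$. Hence
\[
\sum_{h>h_*}gF_0^2\lesssim s_k\sum_{j>h_*}g(j)\big|F_0(j)^2-F_0(j-1)^2\big|\lesssim s_k\Big(\sum_e\tilde\delta_e^2\Big)^{1/2}\Big(\sum_{h>h_*}gF_0^2\Big)^{1/2}.
\]
The same argument applies for $h<h_*$. So $\psi(k,\cdot)$ is within distance $O(\sqrt{d_k})$ of $F(h_*)\sqrt g$ in $\ell^2$. Comparing norms gives $|F(h_*)-\sqrt{p_k}|\lesssim\sqrt{d_k}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:marginal}
There is a number $0\le\theta_*\lesssim\theta$ such that
\[
\sum_{k\in I}\Big|p_k-\frac{\theta_*}n\Big|\lesssim\frac\theta{\sqrt m}+\sqrt{\theta\cE}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. A closed equation for $p_k$.} Fix $k\in I$ and put $\Lambda=\sqrt{P_kd_k}$, so that $P_k/\sqrt{mu_k}\le\Lambda$. We evaluate the terms of \eqref{eq:column} in turn. On column $k$,
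\[
|z|=\frac{u_k\xi}{\sqrt{mu_k}},\qquad \alpha=u_k+O(|z|),\qquad \beta=u_k+O(|z|).
\]
Hence
\[
\sum_h\alpha\mu=u_kp_k+O(u_k\Lambda),\qquad \sum_hz(1-y)\mu^+=O(u_k\Lambda).
\]
By Lemma \ref{lem:conditional} and the Cauchy--Schwarz inequality, $\sum_h\xi^2|\mu-p_kg_k|\lesssim\Lambda$. Together with \eqref{eq:gauss}, this gives
\begin{equation}\label{eq:variance}
\sum_hz^2\mu=\tfrac12\eps u_kp_k+O(\eps u_k\Lambda).
\end{equation}

For the edge $e$ from $(k,h)$ to $(k+1,h)$, let $\tilde\delta_e=\nabla_e\psi-z\bar\psi_e/(n\eps u_k)$. By \eqref{eq:freeze}, $nu_k\sum_h\tilde\delta_e^2\lesssim d_k$. We have
\[
nz\beta(\mu^+-\mu)=2nz\beta\bar\psi_e\tilde\delta_e+\frac{2z^2\beta}{\eps u_k}\bar\psi_e^2 .
\]
By Cauchy--Schwarz, the first term sums to $O(u_k\sqrt{n/m}\,\Lambda)$. In the second term, replacing $\beta$ by $u_k$ changes the sum by $O(u_k\Lambda)$. Replacing $\bar\psi_e^2$ by $\mu$ also changes it by $O(u_k\Lambda)$, because
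\[
|\bar\psi_e^2-\mu|\lesssim\bar\psi_e|\nabla_e\psi|\lesssim\bar\psi_e|\tilde\delta_e|+\frac{\xi\,\bar\psi_e^2}{\sqrt{mu_k}}.
\]
By \eqref{eq:variance}, the second term thus sums to $u_kp_k+O(u_k\Lambda)$, which cancels the main part of $\sum_h\alpha\mu$. Since $n\eps=1+n/m$, the left-hand side of \eqref{eq:column} equals
\[
\tfrac12n\eps u_k\big(p_k+O(\Lambda)\big).
\]

We turn to the right-hand side. If $k\le n/2$, then $u\le2u_k+|z|/2$ on the whole event $\{K\le k\}$, so \eqref{eq:compare} holds there. Consequently $|z|=\zeta w/\sqrt m\lesssim\sqrt m\,u_kR_3$ on this event, and
\[
\big|E[z;K\le k]\big|\lesssim u_k\theta/\sqrt m .
\]
The same bound holds for $k>n/2$, by symmetry and $E[z]=0$. Define $\eta_k=p_k-2G_k/(nu_k)$ for $0<k<n$. Recalling that $2\gamma/\eps=1+O(1/m)$, we have shown that $|\eta_k|\lesssim\sqrt{P_kd_k}+\theta/(n\sqrt m)$ for $k\in I$. By \eqref{eq:sums},
\begin{equation}\label{eq:eta}
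\sum_{k\in I}|\eta_k|\lesssim\kappa,\qquad\text{where}\quad\kappa=\frac\theta{\sqrt m}+\sqrt{\theta\cE}.
\end{equation}

There are $O(n/m)$ indices $k\notin I$, and they satisfy $u_k\le8/m$. Hence
\[
\sum_{k\notin I}\sqrt{u_k}\,p_k\lesssim m^{-1/2}P(u\ge1/m)+E[R_0]\lesssim\theta/\sqrt m .
\]
Combining this with \eqref{eq:Gbound} and \eqref{eq:eta}, we get $\sum_{0<k<n}\sqrt{u_k}\,|\eta_k|\lesssim\kappa$.

\emph{Step 2. Solving the equation.} The second differences of $G_k$ and $u_k$ are $-p_k/n$ and $-2/n^2$, respectively. Also $G_0=u_0=0$, where in this step $u_0$ means $u_k$ at $k=0$. Therefore
\[
u_kG_{k+1}-u_{k+1}G_k=-\frac1n\sum_{j=1}^ku_j\eta_j .
\]
Let $r_k=G_k/u_k$ and $k_0=\lfloor n/2\rfloor$. For $1\le k<k_0$ we obtain
\[
|r_{k+1}-r_k|\lesssim\frac n{k^2}\sqrt{\frac kn}\,\kappa,\qquad\text{and hence}\qquad |r_k-r_{k_0}|\lesssim\sqrt{\frac nk}\,\kappa .
\]
Since $r_k=r_{n-k}$, it follows that $n^{-1}\sum_{0<k<n}|r_k-r_{k_0}|\lesssim\kappa$. Take $\theta_*=2r_{k_0}$, which is $O(\theta)$ by \eqref{eq:Gbound}. As $p_k=2r_k/n+\eta_k$, the lemma follows from \eqref{eq:eta}.
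\end{proof}

\begin{prop}\label{pr:bulk}
We have $\cE\lesssim\theta/m$ and
\[
\sum_{k\in I}\sum_h\Big|\mu(k,h)-\frac{\theta_*}ng_k(h)\Big|\lesssim\frac\theta{\sqrt m}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:conditional}, $\sum_h|\mu(k,h)-p_kg_k(h)|\lesssim\sqrt{P_kd_k}$. So by \eqref{eq:sums} and Lemma \ref{lem:marginal}, the double sum is $O(\kappa)$, with $\kappa$ as in \eqref{eq:eta}. It remains to bound $\cE$.

Let $u_0$ be the constant from Section \ref{sec:entropy}. The columns with $u_k\ge u_0/2$ belong to $I$. By \eqref{eq:gauss}, there is an absolute constant $A$ such that $\theta_*g_k(h)/n\le Ab/2$ on these columns. Their states with $\mu>Ab$ therefore have total mass $O(\kappa)$. A state in any other column with $u\ge u_0$ has $|z|\ge u_0$, and such states have total mass $O(E[z^2])=O(E[R_2])=O(\theta/m)$. Lemma \ref{lem:ent} and \eqref{eq:sums} now yield
\[
\cE\lesssim\frac\theta m+\frac{\log m}m\Big(\frac\theta{\sqrt m}+\sqrt{\theta\cE}\Big).
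\]
Since $\cE$ is finite, this implies $\cE\lesssim\theta/m$.
\end{proof}

\section{Sharpness and Proofs of the Main Results}\label{sec:proofs}

The lower bound has different causes for bounded and for growing $m$, so we treat the two cases separately.

\begin{prop}\label{pr:lowerfixed}
For each fixed $m$, we have $\liminf_{n\to\infty}\TV(\mu,\nu)/\theta>0$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $m$. Fix $0<\delta<c_0/m$, let $k=\lfloor\delta n\rfloor$, and take $n$ large. By Proposition \ref{pr:apriori} and \eqref{eq:B}, $B_{k-1}\lesssim\delta^{1-\gamma}\theta$. Applying \eqref{eq:basic} to the indicator of $\{K\le j,\ H\ge1\}$ gives
\[
\frac{n-j}m\,P(K=j,\ H\ge1)\le(j+1)P(K=j+1,\ H\ge1)+\frac mn\sum_{i\le j}ia_i+\gamma B_j .
\]
Summing over $j\le k-2$ and using $a_i\lesssim f_\gamma(i)$, we obtain
\[
B_{k-2}\lesssim\delta B_{k-1}+\delta^{2-\gamma}\theta\lesssim\delta^{8/7}\theta .
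\]
On the other hand, $\nu(K\le k-2,\ H\ge1)\ge\frac12P(n-k+2\le D<n)\gtrsim\delta\theta$. Choosing $\delta$ small proves the claim.
\end{proof}

\begin{prop}\label{pr:lowergrowing}
There is no sequence of pairs $(n,m)$ with $m\to\infty$ along which $\TV(\mu,\nu)=o(\theta/\sqrt m)$.
\end{prop}

\begin{proof}
Suppose that there is such a sequence. Let $\mu^\circ(k,h)=p_kg_k(h)$, and restrict all sums to the columns for which $k/n$ lies in a fixed compact subset of $(0,1)$. On these columns, the part of $\nu$ coming from $\{D<n\}$ has mass $O(\theta/m)$. Hence
\[
\sum_k\Big|p_k-\frac\theta{n-1}\Big|=o\Big(\frac\theta{\sqrt m}\Big),\qquad \sum|\mu-\mu^\circ|=o\Big(\frac\theta{\sqrt m}\Big).
\]
By Lemma \ref{lem:conditional} and Proposition \ref{pr:bulk}, $\sum(\mu-\mu^\circ)^2/(\mu+\mu^\circ)=O(\theta/m)$. By Lemma \ref{lem:moments} and \eqref{eq:gauss}, $\sum\xi^{j}(\mu+\mu^\circ)=O(\theta)$ for every $j$. H\"older's inequality gives
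\begin{align*}
\sum\xi^j|\mu-\mu^\circ|&\le\Big(\sum|\mu-\mu^\circ|\Big)^{1/2}\Big(\sum\frac{(\mu-\mu^\circ)^2}{\mu+\mu^\circ}\Big)^{1/4}\Big(\sum\xi^{4j}(\mu+\mu^\circ)\Big)^{1/4}\\
&=o(\theta/\sqrt m).
\end{align*}
Write $a=x(1-x)$, and let primes now denote derivatives in $x$. Using \eqref{eq:gauss}, we conclude that for every $F\in C_c^\infty(0,1)$,
\begin{equation}\label{eq:wrongmoments}
E[z^jF(x)]=
\begin{cases}
o\big(\theta m^{-(j+1)/2}\big),&j\text{ odd},\\[2pt]
\theta\,E[Z^j]\int(\eps a/2)^{j/2}F\,dx+o\big(\theta m^{-j/2}\big),&j\text{ even}.
\end{cases}
\end{equation}

We show that \eqref{eq:wrongmoments} contradicts \eqref{eq:basic}. Take $F\ge0$, not identically zero, and supported in $(0,1/2)$. Then $\int F>0$ and $\int a^2F'=-2\int aa'F<0$. Note that $\rho=2a+a'z$. The error terms below are supported near the support of $F$, where $\mu$ has mass $O(\theta)$.

First, $QF=zF'+\rho F''/(2n)+O(n^{-2})$. Since $\int aF''=-2\int F$, the relations \eqref{eq:basic} and \eqref{eq:wrongmoments} give
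\[
\Big(\frac\eps2-\frac2n\Big)\int F=o\Big(\frac1m\Big).
\]
Thus $m/n\to1/3$.

Second, we expand $Q(z^3F)$ to third order. The third-order term carries the factor $\alpha-\beta=z$, so
\[
Q(z^3F)=-6z^3F+z^4F'+3\eps\rho zF-\frac3n\rho z^2F'+O\Big(\frac{|z|^3}m+\frac{|z|}{m^2}+\frac1{m^3}\Big).
\]
Up to errors $o(\theta/m^2)$, the first four terms have expectations
\[
0,\qquad \frac34\eps^2\theta\int a^2F',\qquad -\frac34\eps^2\theta\int a^2F',\qquad -\frac{3\eps}n\theta\int a^2F'.
\]
The expectation of the remainder and the term $\gamma E[z^3F]$ are both $o(\theta/m^2)$. So \eqref{eq:basic} gives $\eps/n=o(m^{-2})$, that is, $m/n\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If the lower bound failed, then there would be a sequence with $n\to\infty$ along which $\TV(\mu,\nu)=o(\theta/\sqrt m)$. Along a subsequence, $m$ is constant or tends to infinity. These cases are excluded by Propositions \ref{pr:lowerfixed} and \ref{pr:lowergrowing}.

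For the upper bound, Proposition \ref{pr:apriori} allows us to assume that $m\ge m_0$. Let $\ell$ and $I$ be as in Section \ref{sec:bulk}. On the event $\{K\le\ell,\ H\ge1\}$ we have $u\gtrsim1/m$, and we claim that $R_2\gtrsim m^{-1/2}$ there. If $y\le16/m$, then $u\asymp1/m$ and $R_0\asymp m^{-1/2}$. If $y>16/m$, then $z\ge y/2\ge u/2$, so $R_2\gtrsim z^2u^{-3/2}\gtrsim w\gtrsim m^{-1/2}$. Lemma \ref{lem:moments} therefore gives $B_\ell\lesssim\theta/\sqrt m$. By \eqref{eq:boundary},
\[
\sum_{k=1}^\ell\Big|a_k-\frac12f_\gamma(k)\Big|\lesssim\frac\theta{\sqrt m}.
\]

Let $\nu'$ be the measure which gives mass $f_\gamma(k)/2$ to each of $(k,0)$ and $(n-k,m)$ for $1\le k\le\ell$, and mass $\theta_*g_k(h)/n$ to $(k,h)$ for $k\in I$. By the last two bounds, symmetry and Proposition \ref{pr:bulk},
\[
\sum|\mu-\nu'|\lesssim\theta/\sqrt m .
\]
We identify $\theta_*$ by comparing total masses. Note that $|I|/n=1-O(1/m)$ and
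\[
P(\ell<D<n)\lesssim\gamma\ell^{-\gamma}\sum_{\ell<k<n}\frac1k\lesssim\frac{\theta\log m}m .
\]
Hence $\theta_*=\theta+O(\theta/\sqrt m)$. The same two estimates then show that $\sum|\nu-\nu'|\lesssim\theta/\sqrt m$. Since $\theta\asymp n^{-\gamma}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sibuya}]
Under $\nu_{n,m}$, the size of the minority equals $D$ whenever $D\le n/2$. So the upper bound follows from Theorem \ref{th:main} and $P(D>n/2)\lesssim n^{-\gamma}$. Since $D_{n,m}\le n$, the distance is at least $P(D>n)\asymp n^{-\gamma}$. As $\gamma\asymp1/m$, we have $n^{-\gamma}\to0$ exactly when $m=o(\log n)$.

For fixed $m$, we have $\gamma_{n,m}=\gamma_m+O(1/n)$ and $|\partial_\gamma f_\gamma(k)|=O_m((1+\log k)f_\gamma(k))$. Hence $\Sib(\gamma_{n,m})$ and $\Sib(\gamma_m)$ are at distance $O_m(1/n)=o(n^{-\gamma_m})$, while $n^{-\gamma_{n,m}}\sim n^{-\gamma_m}$.
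\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
By Theorem \ref{th:main}, we may work under $\nu_{n,m}$. We have $\gamma\log n\to c$. Since $P(D\ge k)=k^{-\gamma}e^{O(\gamma)}$, it follows that $P(D\ge n)\to e^{-c}$ and $P(n/m<D<n)\to0$.

On $\{D\le n/m\}$ the minority has size $D$, and both $|K/n-C|$ and $|H/m-K/n|$ are at most $1/m=o(\sqrt\eps)$. If $c>0$, then $m=o(n)$ and $2m\gamma\to1$, so $(\log D)/(2m)$ converges in law to $T$. This gives the first alternative.

On $\{D\ge n\}$, the ratio $K/n$ is asymptotically uniform, and the logarithm of the size of the minority is $\log n+O(1)$ in probability. By \eqref{eq:gauss}, $(H-mK/n)/s_K$ is asymptotically standard normal and independent of $K/n$. This gives the second alternative.
\end{proof}

\end{document}
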